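\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{twA}{Theorem A}
\newtheorem*{twB}{Theorem B}
\newtheorem*{twC}{Corollary C}
\newtheorem*{twD}{Theorem D}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}

\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\wh}{\widehat}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\BB}{\mathfrak B}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hyperbolic groups that are not weakly systolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite Gromov hyperbolic group that fixes a point whenever it acts on a locally finite weakly systolic complex, of any dimension. Hence not every hyperbolic group is weakly systolic, even though our example has a $7$--systolic subgroup of finite index. The same fixed point property holds for certain finite extensions of right-angled Coxeter groups. This proves Osajda's conjecture that some CAT(0) cubical groups are not weakly systolic. We also show that $\ZZ^3$, the example he proposed, is not weakly systolic.
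\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Weak systolicity was introduced by Osajda \cite{O} as a form of nonpositive curvature that can be verified on a simply connected simplicial complex by a local combinatorial test. A group is \emph{weakly systolic} if it acts geometrically on such a complex. Examples include systolic groups \cite{JS1}, groups acting geometrically on CAT(-1) (that is, simply connected and locally $5$--large) cubical complexes, and uniform lattices of right-angled hyperbolic buildings \cite{O}. Weakly systolic groups have finite models for $\underline EG$ \cite{CO} and are biautomatic \cite{CCG}. A stronger version of the local test, called $SD_2^{\ast}(7)$, implies Gromov hyperbolicity \cite[Theorem D]{O}.

Much less is known about where the class ends. Osajda conjectured that it misses some CAT(0) cubical groups, and suggested $\ZZ^3$ as a candidate \cite[Subsections 1.3 and 6.4]{O}. His hyperbolicity theorem raises a more basic question: \emph{is every hyperbolic group weakly systolic?} This is the combinatorial counterpart of Gromov's question whether every hyperbolic group is CAT(0). Since the complex may have arbitrary dimension and arbitrarily large scale, there is a lot of room, and for Helly graphs the corresponding answer is positive \cite{CCGHO}.

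We prove both of Osajda's predictions and answer the question in the negative. The obstruction is a fixed point property, which excludes all nontrivial actions, proper or not.

\subsection{Main results}
We say that a group has \emph{property FWS} if each of its actions by automorphisms on a locally finite weakly systolic complex leaves some simplex invariant. No bound on the dimension is imposed. The property passes to quotients, and an infinite group with FWS is not weakly systolic. By \cite[Section 6]{O}, a group with FWS also fixes a point in every locally finite systolic complex or CAT(-1) cubical complex on which it acts.

\begin{twA}[Theorem~\ref{main} in the text]
For every $k\geqslant 7$ there is an infinite Gromov hyperbolic group that has property FWS and contains a $k$--systolic subgroup of finite index.
\end{twA}

Thus there are hyperbolic groups that are not weakly systolic, and weak systolicity is not preserved by finite extensions.

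The groups in Theorem A are quotients of the following explicit ones. Let $W_N$ be the right-angled Coxeter group whose generators are the two-element subsets of $\{1,\ldots,N\}$, two distinct generators commuting when they are disjoint. Put
\[
\Delta_N=W_N\rtimes \Sym(N).
\]
This group acts geometrically on the Davis complex of $W_N$, a CAT(0) cubical complex.

\begin{twB}[Theorem~\ref{fws} in the text]
For all sufficiently large $N$, the infinite CAT(0) cubical group $\Delta_N$ has property FWS.
\end{twB}

Property FWS turns out to be common among hyperbolic groups.

\begin{twC}[Corollary~\ref{quot} in the text]
Every non-elementary hyperbolic group has an infinite hyperbolic quotient with property FWS.
\end{twC}

Recent preprints \cite{OA1,ST} lead to non-elementary hyperbolic groups without nontrivial finite quotients. Applied to such a group, Corollary C gives a hyperbolic group that is not even commensurable with a weakly systolic group. Nothing else in this paper depends on these preprints.

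Our last result has a short independent proof.

\begin{twD}[Theorem~\ref{z3} in the text]
For $n\geqslant 3$ the group $\ZZ^n$ is not weakly systolic.
\end{twD}

\subsection{Earlier work and methods}
Two kinds of hyperbolic groups were known not to be \emph{systolic}. The first kind is detected by asymptotic asphericity \cite{JS2} and includes uniform lattices of $\mathbb H^3$. The second consists of the triangle groups $(2,4,5)$ and $(2,5,5)$ \cite{Wi,KSS}; see \cite{PS} for the Euclidean group $(2,4,4)$. Neither obstruction extends to the weakly systolic setting. Cocompact right-angled reflection groups of $\mathbb H^3$ are weakly systolic \cite{O}, and so are the two hyperbolic triangle groups, which act geometrically on the tiling of $\mathbb H^2$ by squares with five at each vertex. To our knowledge no hyperbolic group was known not to be weakly systolic. A hyperbolic group with no geometric CAT(0) action was announced in \cite{OA2}. We do not use that construction.

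The key step is Proposition~\ref{key}. Measure the radius of a finite set of vertices from the best possible \emph{simplex}. We show that if a sufficiently quasirandom finite group preserves the set, then any subset containing a fixed proportion of every orbit already has the full radius. This fails in Euclidean space, where a cap covering a third of a sphere has smaller radius than the sphere. The proof combines simple descent on balls with theorems of Gowers \cite{Go} and of Gy\'arf\'as, Hubenko and Solymosi \cite{GHS}.

In Section~\ref{sfix} we apply this to the many commuting conjugates in $\Delta_N$, and find that enlarging a ball in the group never enlarges the radius of its image. Commuting conjugates were used by Bridson \cite{Br} to obtain fixed points in CAT(0) spaces of bounded dimension. Fixed point theorems of bounded dimension for hyperbolic groups appear in \cite{ABJ}. In our setting Proposition~\ref{key} takes the place of the dimension bound.

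In Section~\ref{shyp} we build a hyperbolic quotient of $\Delta_N$ by making all proper special subgroups of $W_N$ finite. The scheme is modelled on the simplices of groups of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS1}, and the finite groups come from Otto's method of acting on amalgamation chains of cosets \cite{Ot1,Ot2}. The new point is to keep both the commutation relations and the symmetry under $\Sym(N)$.

Our method needs torsion. We do not know whether every torsion-free hyperbolic group is weakly systolic, nor whether Theorem A extends to the graphs with convex balls of \cite{CCG}.

\tableofcontents

\section{Preliminaries}

\subsection{Weakly systolic complexes}
Simplicial complexes are connected and locally finite, and we identify a simplex with its set of vertices. Let $d$ be the edge-path metric on vertices. We write $B_r(z)$ and $S_r(z)$ for the sets of vertices at distance at most $r$ and exactly $r$ from $z$, and $x\simeq y$ for $d(x,y)\leqslant 1$. A set of vertices is \emph{convex} if it contains all geodesics between its points. We identify such a set with the full subcomplex it spans.

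A flag complex is \emph{weakly systolic} if it has the following simple descent property \cite[Section 3]{O}.
\begin{itemize}
\item[(SD)] For every vertex $z$, every $r\geqslant 0$ and every simplex $\sigma\subseteq S_{r+1}(z)$, the vertices of $B_r(z)$ adjacent to all vertices of $\sigma$ form a nonempty simplex.
\end{itemize}
A flag complex is \emph{$k$--large} if it has no induced cycle of length $l$ with $4\leqslant l<k$. It is \emph{$k$--systolic} if it is simply connected and its links are $k$--large. A group is $k$--systolic if it acts geometrically on such a complex. We use three known facts.
\begin{itemize}
\item[(W1)] A weakly systolic complex is simply connected, has convex balls, and has no induced $4$--cycle. Its convex subcomplexes are weakly systolic. See \cite[Section 5]{O} and \cite[Theorem A]{CO}.
\item[(W2)] A finite group acting on a weakly systolic complex leaves a simplex invariant \cite[Theorem C]{CO}.
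\item[(W3)] A $7$--systolic complex is weakly systolic \cite[Section 6]{O}, and its $1$--skeleton is Gromov hyperbolic with a universal constant \cite[Theorem 2.1]{JS1}.
\end{itemize}

\subsection{Quasirandom groups and dense graphs}
The \emph{density} of a set $A$ in a finite set $\Omega$ is $|A\cap \Omega|/|\Omega|$. A finite group is \emph{$D$--quasirandom} if it has no nontrivial complex representation of dimension less than $D$. Its proper subgroups then have index greater than $D$. For $d\geqslant 6$ the alternating group $\Alt(d)$ is $(d-1)$--quasirandom.

\begin{tw}[{Mixing; \cite[Theorem 3.3]{Go}}]
\label{mix}
Let a $D$--quasirandom group $F$ act transitively on $\Omega$. Let $A,B\subseteq\Omega$ and $T\subseteq F$ have densities whose product exceeds $1/D$. Then $A\cap hB\neq\emptyset$ for some $h\in T$.
\end{tw}

Gowers states this for $\Omega=F$. The general case follows by taking preimages under an orbit map.

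\begin{tw}[Large cliques; \cite{GHS}]
\label{ghs}
For every $\eta>0$ there is $\kappa>0$ with the following property. If a finite graph has no induced $4$--cycle, and the pairs of equal or adjacent vertices have density at least $\eta$ among all ordered pairs, then the graph has a clique of density at least $\kappa$.
\end{tw}

\section{Small sets}
\label{ssmall}

Throughout this section $X$ is a weakly systolic complex.

\begin{de}[Small sets]
Let $a\geqslant 0$ be an integer. A finite set $Z$ of vertices is \emph{$a$--small} if some simplex meets $B_a(z)$ for every $z\in Z$.
\end{de}

An $a$--small set has diameter at most $2a+1$, and its subsets are $a$--small.

\subsection{Extending simplices}

\begin{lem}[Nested neighborhoods]
\label{nest}
If $\sigma$ is a simplex and $w\simeq w'$, then one of the sets $\sigma\cap B_1(w)$ and $\sigma\cap B_1(w')$ contains the other.
\end{lem}
\begin{proof}
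Otherwise take $c$ in the first set only and $c'$ in the second set only. Then $(w,c,c',w')$ is an induced $4$--cycle.
\end{proof}

\begin{lem}[Descent in a convex set]
\label{desc}
Let $C$ be a convex set meeting $B_a(z)$, and let $\sigma\subseteq C\cap B_{a+1}(z)$ be a simplex. Then there is $w\in C\cap B_a(z)$ such that $\sigma\cup\{w\}$ is a simplex.
\end{lem}
\begin{proof}
We may assume that $\sigma\subseteq S_{a+1}(z)$. Fix $c\in\sigma$ and let $p\in C\cap B_a(z)$ be nearest to $c$. A geodesic from $c$ to $p$ lies in $C\cap B_{a+1}(z)$, so all its vertices other than $p$ lie in $S_{a+1}(z)$.

Suppose that it has length at least $2$, and ends with $x,y,p$. By (SD) some $q\in B_a(z)$ is adjacent to $x$ and $y$, and (SD) at $y$ gives $q\simeq p$. Thus $q$ lies on a geodesic from $x$ to $p$, and so $q\in C$. But $q$ is nearer to $c$ than $p$ is. Hence $p$ is adjacent to $c$.

If $p$ is adjacent to all of $\sigma$, take $w=p$. Otherwise $d(p,c')=2$ for some $c'\in\sigma$. Let $w\in B_a(z)$ be adjacent to all of $\sigma$. By (SD) at $c$ we have $w\simeq p$. So $w$ lies on a geodesic from $p$ to $c'$, and $w\in C$.
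\end{proof}

\begin{cor}
\label{ext}
Let $H$ be $a$--small. Every simplex contained in $\bigcap_{z\in H}B_{a+1}(z)$ extends to a simplex that meets $B_a(z)$ for every $z\in H$.
\end{cor}
\begin{proof}
The set $C=\bigcap_{z\in H}B_{a+1}(z)$ is convex. It contains any simplex witnessing that $H$ is $a$--small, so it meets each $B_a(z)$. Apply Lemma~\ref{desc} once for each $z\in H$.
\end{proof}

\subsection{Central vertices}
Let a finite group $F$ act on $X$. We call a vertex \emph{central} if its $F$--orbit is a simplex.

\begin{lem}
\label{join}
If $w\simeq w'$ are central, then $Fw\cup Fw'$ is a simplex.
\end{lem}
\begin{proof}
The sets $Fw'\cap B_1(hw)$, for $h\in F$, have equal size and are nested by Lemma~\ref{nest}. So they all coincide with one nonempty invariant subset of the orbit $Fw'$, which must be $Fw'$ itself.
\end{proof}

\begin{lem}[Dense implies central]
\label{central}
For every $\eta>0$ there is $D$ with the following property. Let a $D$--quasirandom group $F$ act on $X$, and let $y_1,\ldots,y_n$ be vertices, not necessarily distinct. If $hy_i\simeq h'y_j$ for a set of quadruples $(h,i,h',j)$ of density at least $\eta$, then some $y_i$ is central.
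\end{lem}
\begin{proof}
Let $\kappa$ be given by Theorem~\ref{ghs}, and take $D>4/\kappa^2$. Join distinct elements $(h,i)$ and $(h',j)$ of $F\times\{1,\ldots,n\}$ when $hy_i\simeq h'y_j$. This graph has no induced $4$--cycle, so it has a clique of density at least $\kappa$. Hence some orbit $\Omega=Fy_i$ contains a simplex $Q$ of density at least $\kappa$.

For $y\in\Omega$ let $M_y=\Omega\setminus B_1(y)$. The elements $h$ with $y\in hQ$ have density at least $\kappa$, and each satisfies $M_y\cap hQ=\emptyset$. By Theorem~\ref{mix}, the set $M_y$ has density less than $1/4$.

Suppose that $y,y'\in\Omega$ and $y\not\simeq y'$. Each of the four relations
\[
y\simeq hy,\qquad y\simeq hy',\qquad y'\simeq hy,\qquad y'\simeq hy'
\]
fails for fewer than a quarter of all $h\in F$. So all four hold for some $h$, and then $(y,hy,y',hy')$ is an induced $4$--cycle. This contradicts (W1), so $\Omega$ is a simplex.
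\end{proof}

\subsection{Passing from a dense subset to the whole set}

\begin{prop}
\label{key}
For every $\eps\in(0,1]$ there is an integer $D(\eps)$, independent of $X$ and $a$, with the following property. Let a $D(\eps)$--quasirandom group $F$ act on $X$. Let $Z$ be a finite invariant set of vertices, and let $H\subseteq Z$ have density at least $\eps$ in every orbit of $Z$. If $H$ is $a$--small, then $Z$ is $a$--small.
\end{prop}
\begin{proof}
Take $D=D(\eps)$ larger than $64/\eps^3$ and larger than the constant of Lemma~\ref{central} for $\eta=\eps^2/2$. We may assume that $Z\neq\emptyset$. By (W2) there is a least $r\geqslant a$ such that some \emph{invariant} simplex meets $B_r(z)$ for all $z\in Z$. Suppose that $r>a$. Then $H$ is $(r-1)$--small, so the convex set
\[
C=\bigcap_{z\in H}B_r(z)
\]
is nonempty. For an invariant simplex $\sigma$ write $\sigma_z=\sigma\cap B_r(z)$, so that $\sigma_{hz}=h\sigma_z$.
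\medskip

\noindent\emph{Step 1. The set $C$ contains a central vertex.}

Suppose not. Let $\sigma$ be minimal under inclusion among the invariant simplices with $\sigma_z\neq\emptyset$ for all $z\in Z$. Then $\sigma\cap C=\emptyset$. Let $u\in C$ be nearest to $\sigma$, at distance $n\geqslant 1$.

We claim that $n=1$. If $n\geqslant 2$, use (SD) to find $t\in S_{n-1}(u)$ adjacent to all of $\sigma\cap S_n(u)$, and let $q$ be the neighbor of $u$ on a geodesic to $t$. Then $q$ lies on a geodesic from $u$ to each vertex of $\sigma$. For $z\in H$ the ball $B_r(z)$ contains $u$ and a vertex of $\sigma$, hence also $q$. So $q\in C$, contrary to the choice of $u$.

Put $\tau=\sigma\cap B_1(u)$ and let $z\in H$. If $\sigma_z\not\subseteq\tau$, then $\sigma_z$ contains a vertex at distance $2$ from $u$, and convexity gives $\tau\subseteq\sigma_z$. Thus $\tau$ and $\sigma_z$ are always nested. Call an orbit $O\subseteq Z$ \emph{low} if $|\sigma_z|<|\tau|$ for $z\in O$. For $z\in H$ we have $\sigma_z\subsetneq\tau$ if the orbit of $z$ is low, and $\tau\subseteq \sigma_z$ otherwise. Since $\tau\not\subseteq C$, low orbits exist.

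Let $O$ be low. The density of $H\cap hH$ in $O$, averaged over $h\in F$, is at least $\eps^2$. As $u$ is not central, Lemma~\ref{central} shows that the elements $h$ with $u\simeq hu$ have density less than $\eps^2/2$. So we can fix $h$ such that $u\not\simeq hu$ and $H\cap hH$ has density at least $\eps^2/2$ in $O$.

Let $z\in H\cap hH\cap O$. Then $\sigma_z\subseteq\tau\cap h\tau$. Conversely, each vertex of $\tau\cap h\tau$ lies on a geodesic between $u$ and $hu$, both of which are in $B_r(z)$. Hence
\begin{equation}
\label{eqlow}
\sigma_z=\tau\cap h\tau.
\end{equation}
So the equivariant map $z\mapsto\sigma_z$ is constant on a subset of $O$ of density at least $\eps^2/2$. The stabilizer of its value has index at most $2/\eps^2<D$, and therefore equals $F$. Thus $\sigma_z$ is one invariant simplex $\sigma_O\subseteq\tau$ for all $z\in O$.

The union of the $\sigma_O$ over the low orbits is an invariant face of $\tau$. It meets $B_r(z)$ for all $z\in H$, hence for all $z\in Z$. By minimality it equals $\sigma$, so $\tau=\sigma$. Now \eqref{eqlow} gives $\sigma_O=\sigma$ for a low orbit $O$, a contradiction.
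\medskip

From now on $u\in C$ is central and $\sigma$ denotes the simplex $Fu$.
\medskip

\noindent\emph{Step 2. We have $\sigma\subseteq B_r(z)$ for all $z\in Z$.}

Suppose that $\sigma_z\neq\sigma$ for the vertices $z$ of some orbit $O$. For $z\in H\cap O$ we have $u\in\sigma_z$, and so $d(u,z)=r$. For $z,z'\in H\cap O$, write $z\to z'$ if there is $w\in B_{r-1}(z)$ with
\[
\sigma\cap B_1(w)=\sigma_z\cap\sigma_{z'}.
\]

Any pair $z,z'\in H\cap O$ is $(r-1)$--small. By Corollary~\ref{ext}, some simplex contains $\sigma_z\cap\sigma_{z'}$ together with vertices $w\in B_{r-1}(z)$ and $w'\in B_{r-1}(z')$. The sets $\sigma\cap B_1(w)\subseteq\sigma_z$ and $\sigma\cap B_1(w')\subseteq\sigma_{z'}$ both contain $\sigma_z\cap\sigma_{z'}$, and they are nested. The smaller one therefore equals $\sigma_z\cap\sigma_{z'}$. So $z\to z'$ or $z'\to z$.

Consequently we can fix $z\in H\cap O$ such that $z\to z'$ for at least half of all $z'\in H\cap O$. The vertices $w$ witnessing these relations are adjacent to $u$, so they form a simplex by (SD). Put $A=\sigma_z$. By Lemma~\ref{nest}, there is a set $T\subseteq F$ of density at least $\eps/2$ such that the sets $A\cap hA$, for $h\in T$, are totally ordered by inclusion.

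We have $u\in hA$ whenever $hz\in H$, so $A$ has density at least $\eps$ in $\sigma$. As $A\neq\sigma$, the stabilizer of $A$ has index greater than $D$. Remove it from $T$, which retains density at least $\eps/4$. The sets $A\setminus hA$, for $h\in T$, are now nonempty and nested, so they share a vertex. This vertex lies in $h(\sigma\setminus A)$ for all $h\in T$. Hence $\sigma\setminus A$ has density at least $\eps/4$.

Choose a median term $A_0$ of the nested family. Thus $A\cap hA\supseteq A_0$ for at least half of the $h\in T$, and $A\cap hA\subseteq A_0$ for at least half. In other words, each of the equalities
\[
A_0\cap h(\sigma\setminus A)=\emptyset,\qquad (A\setminus A_0)\cap hA=\emptyset
\]
holds on a subset of $F$ of density at least $\eps/8$. One of $A_0$ and $A\setminus A_0$ has density at least $\eps/2$ in $\sigma$. Since $D>64/\eps^3$, this contradicts Theorem~\ref{mix}.
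\medskip

\noindent\emph{Step 3. Some invariant simplex meets $B_{r-1}(z)$ for all $z\in Z$.}

By Corollary~\ref{ext} there is a simplex $K\supseteq\sigma$ containing a vertex $w_z\in B_{r-1}(z)$ for each $z\in H$. We claim that every orbit $O\subseteq Z$ has a point $z$ such that $K\cap B_{r-1}(z)$ contains a central vertex.

If $d(u,z)\leqslant r-1$ for some $z\in O$, then $u$ is such a vertex. Otherwise $d(u,z)=r$ for all $z\in O$, by Step 2. Define
\[
\Omega=\{(h,z)\in F\times O : z\in hH\},\qquad \varphi(h,z)=hw_{h^{-1}z}\in hK\cap B_{r-1}(z).
\]
Whenever both sides are defined, we have $\varphi(h,z)\simeq\varphi(h,z')$, because $hK$ is a simplex. We also have $\varphi(h,z)\simeq\varphi(h',z)$ by (SD) at $u$, because $u\in hK\cap h'K$. As there is no induced $4$--cycle, whenever $\{h,h'\}\times\{z,z'\}\subseteq\Omega$ we get
\[
\varphi(h,z)\simeq\varphi(h',z')\qquad\text{or}\qquad\varphi(h,z')\simeq\varphi(h',z).
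\]

Let $\delta\geqslant\eps$ be the density of $H$ in $O$, which is also the density of $\Omega$ in $F\times O$. By two applications of the Cauchy--Schwarz inequality, there are at least $\delta^4|F|^2|O|^2=\delta^2|\Omega|^2$ such quadruples $(h,h',z,z')$. So $\varphi(\omega)\simeq\varphi(\omega')$ on a subset of $\Omega^2$ of density at least $\eps^2/2$. Identify $\Omega$ with $F\times(H\cap O)$ by $(h,z)\mapsto(h,h^{-1}z)$. Lemma~\ref{central} then shows that $w_z$ is central for some $z\in H\cap O$. This proves the claim.

Choose one such central vertex for each orbit. They all lie in $K$, so the union of their orbits is an invariant simplex by Lemma~\ref{join}. It meets $B_{r-1}(z)$ for one, hence for every, point $z$ of each orbit.
\medskip

Step 3 contradicts the choice of $r$. Hence $r=a$, and $Z$ is $a$--small.
\end{proof}

\section{The fixed point theorem}
\label{sfix}

Write $W=W_N$, $S=\Sym(N)$ and $\Delta=\Delta_N$. The group $\Delta$ acts on the set $W=\Delta/S$, with $W$ acting by left translations and $S$ by conjugation. For $A\subseteq\{1,\ldots,N\}$, let $\BB_j(A)\subseteq W$ be the set of products of at most $j$ generators contained in $A$. Put $\BB_j=\BB_j(\{1,\ldots,N\})$. If $A$ and $A'$ are disjoint, then the elements of $\BB_j(A)$ commute with those of $\BB_j(A')$.

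\begin{de}[Closed families]
A family $\GG$ of finite subsets of $W$ is \emph{closed} if it is $\Delta$--invariant, contains all subsets of its members, and obeys the following rule. If $F\leqslant\Delta$ is a finite $D(\eps)$--quasirandom subgroup, $Z\subseteq W$ is finite and $F$--invariant, and some $H\in\GG$ has density at least $\eps$ in every orbit of $Z$, then $Z\in\GG$.
\end{de}

\begin{prop}[Growing a ball]
\label{grow}
There are $R$ and $N_0$ such that, for $N\geqslant N_0$, every closed family containing $\BB_R$ contains $\BB_{R+1}$.
\end{prop}
\begin{proof}
Put $R=\max\{D(1/2),6\}$ and $s=4R+4$. Let $\GG$ be a closed family containing $\BB_R$.
\medskip

\noindent\emph{Step 1. For pairwise disjoint generators $e_1,\ldots,e_d$, the cube $Q=\langle e_1,\ldots,e_d\rangle$ belongs to $\GG$.}

For $d\leqslant R$ we have $Q\subseteq\BB_R$. For $d>R$ we use induction. Let $E\leqslant Q$ consist of the elements of even length. Let $F=E\rtimes\Alt(d)\leqslant\Delta$, where $\Alt(d)\leqslant S$ permutes the pairs $e_i$.

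The group $F$ is $(d-1)$--quasirandom. Indeed, a representation that is trivial on $E$ comes from $\Alt(d)$. Any other representation, restricted to $E$, contains an $\Alt(d)$--orbit of nontrivial characters. These characters correspond to nonempty proper subsets of $\{1,\ldots,d\}$ taken up to complement. None of them is invariant, so each orbit has at least $d$ elements.

The $F$--orbits in $Q$ are $E$ and $Q\setminus E$. The cube $\langle e_1,\ldots,e_{d-1}\rangle\in\GG$ has density $1/2$ in both. Hence $Q\in\GG$.
\medskip

\noindent\emph{Step 2. If $N$ is large enough, then $\BB_{R+1}(A)\in\GG$ whenever $|A|=s$.}

Call a set of $s$ points a \emph{block}. Consider the following statements, in which $A_1,\ldots,A_d$ range over pairwise disjoint blocks.
\begin{itemize}
\item[] $\mathrm{Box}(j,d)$: \ $\prod_{i=1}^d\{1,u_i\}\in\GG$ for all choices of $u_i\in\BB_j(A_i)$.
\item[] $\mathrm{Ball}(j,d)$: \ $\prod_{i=1}^d\BB_j(A_i)\in\GG$.
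\end{itemize}
Step 1 gives $\mathrm{Box}(1,d)$ for every $d$.

First, $\mathrm{Ball}(j,d)$ implies $\mathrm{Box}(2j,d)$. Indeed, write $u_i=u_i'u_i''$ with $u_i',u_i''\in\BB_j(A_i)$. Then $\prod\{1,u_i\}$ is a left translate of $\prod\{(u_i')^{-1},u_i''\}\subseteq\prod\BB_j(A_i)$.

Next let $b$ be the size of $\BB_j(A)$ for a block $A$. Fix a multiple $m=m(j)$ of $b$ with $m>\max\{D(1/b),6\}$. We claim that $\mathrm{Box}(j,md)$ implies $\mathrm{Ball}(j,d)$ when $N\geqslant mds$. Extend the given blocks to disjoint blocks $A_{i,l}$, for $i\leqslant d$ and $l\leqslant m$, with $A_{i,1}=A_i$. We show by induction on $t=0,\ldots,d$ that
\begin{equation}
\label{eqmixed}
\prod_{i\leqslant t}\BB_j(A_i)\cdot\prod_{i>t}\,\prod_{l\leqslant m}\{1,u_{i,l}\}\in\GG\qquad\text{for all } u_{i,l}\in\BB_j(A_{i,l}).
\end{equation}
The case $t=0$ is $\mathrm{Box}(j,md)$, and the case $t=d$ is $\mathrm{Ball}(j,d)$.

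To pass from $t-1$ to $t$, let $Y$ be the product of the factors in \eqref{eqmixed} with $i\neq t$. Identify the blocks $A_{t,1},\ldots,A_{t,m}$ with each other. Let $F=\Alt(m)\leqslant S$ permute them and fix all other points, so that $F$ centralizes $Y$. Choose $u_l\in\BB_j(A_{t,l})$ so that, under the identifications, each of the $b$ possible elements occurs exactly $m/b$ times. The set $H=Y\{u_1,\ldots,u_m\}$ belongs to $\GG$ by the inductive hypothesis. It has density at least $1/b$ in every $F$--orbit of
\[
Z=Y\cdot\bigcup_{l\leqslant m}\BB_j(A_{t,l}).
\]
So $Z\in\GG$, and its subset $Y\BB_j(A_t)$ belongs to $\GG$. This proves the claim.

Choose $n$ with $2^n\geqslant R+1$, and put $d_0=m(1)m(2)m(4)\cdots m(2^n)$ and $N_0=sd_0$. Starting from $\mathrm{Box}(1,d_0)$ and applying the two implications alternately, we reach $\mathrm{Ball}(2^n,1)$. This proves Step 2.
\medskip

\noindent\emph{Step 3. We have $\BB_{R+1}(A)\in\GG$ whenever $|A|\geqslant s$.}

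We use induction on $|A|$. Let $|A|>s$ and $x\in A$. Take $F=\Alt(A)$, which is $D(1/2)$--quasirandom. An element of $\BB_{R+1}(A)$ is a product of generators involving at most $2R+2\leqslant|A|/2$ points. At least half of the elements of $F$ move this set of points to a set avoiding $x$. So $\BB_{R+1}(A\setminus\{x\})\in\GG$ has density at least $1/2$ in every orbit of $\BB_{R+1}(A)$, and $\BB_{R+1}(A)\in\GG$.

The case $A=\{1,\ldots,N\}$ is the proposition.
\end{proof}

\begin{tw}[Fixed point theorem]
\label{fws}
For $N\geqslant N_0$ the group $\Delta_N$ has property FWS.
\end{tw}
\begin{proof}
Let $\Delta$ act on a weakly systolic complex $X$, and fix a vertex $x_0$. For $n\geqslant 0$ put $T_n=\BB_nSx_0$. This is a finite $S$--invariant set of vertices. Choose $a$ such that $T_R$ is $a$--small, and let
\[
\GG_n=\{Y\subseteq W\ \text{finite} : YT_n\text{ is $a$--small}\}.
\]

We check that $\GG_n$ is closed. Since $T_n$ is $S$--invariant, we have $(g\cdot y)T_n=gyT_n$ for $g\in\Delta$ and $y\in W$. So $\GG_n$ is invariant, and it clearly contains subsets of its members. Let $F$, $Z$ and $H$ be as in the definition of a closed family; we may assume that $H\subseteq Z$. Then $ZT_n$ is $F$--invariant. For $z\in Z$ and $t\in T_n$, we have $hzt\in HT_n$ whenever $h\cdot z\in H$. Thus $HT_n$ has density at least $\eps$ in every orbit of $ZT_n$. By Proposition~\ref{key}, $Z\in\GG_n$.

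As $\BB_jT_n=T_{j+n}$, Proposition~\ref{grow} says that $T_{R+n+1}$ is $a$--small whenever $T_{R+n}$ is. Hence every $T_n$ is $a$--small, and the orbit $\Delta x_0$ has diameter at most $2a+1$. Balls are finite and convex, so the convex hull of this orbit is a finite invariant weakly systolic subcomplex. The group $\Delta$ acts on it through a finite quotient, and (W2) provides an invariant simplex.
\end{proof}

\section{A hyperbolic quotient}
\label{shyp}

Fix $k\geqslant 7$ and $N\geqslant 4$. Let $V$ be the set of generators of $W=W_N$. For $I\subseteq V$ let $W_I$ be the subgroup generated by $I$, and let $\rho_I$ be the retraction onto $W_I$ that kills all other generators. Let $v^\perp$ be the set of generators different from $v$ that commute with $v$. Put $L^\perp=\bigcap_{v\in L}v^\perp$, with $\emptyset^\perp=V$. We abbreviate $I\setminus\{v\}$ to $I-v$.

\subsection{Faces and chains}
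By induction on $|I|$ we shall define a finite quotient $G_I$ of $W_I$ for each $I\subsetneq V$. For $J\subseteq I$, both the inclusion $W_J\to W_I$ and the retraction $\rho_J$ will descend to these quotients. In particular $G_J$ will be a subgroup of $G_I$, with $\rho_L(G_J)=G_{J\cap L}$ and $G_J\cap G_L=G_{J\cap L}$. For $|I|\leqslant 1$ put $G_I=\wh G_I=W_I$.

Let $I\subseteq V$ have at least two elements, and suppose that $G_J$ is defined for all $J\subsetneq I$. Let $\wh G_I$ be the quotient of $W_I$ by the normal closure of the kernels of the maps $W_J\to G_J$, for $J\subsetneq I$. The retractions descend to maps $\wh G_I\to G_J$, so each $G_J$ embeds in $\wh G_I$. The group $G_I$ will be a quotient of $\wh G_I$.

The following notation depends on a generator $v\in I$, which we add as a superscript when necessary. Put
\[
\Omega_I=G_{I-v}/G_{I\cap v^\perp},
\]
and let $\Phi_I$ be the free product of groups $\langle x_\alpha\rangle$ of order two, indexed by $\alpha\in\Omega_I$. Setting $x_\alpha=gvg^{-1}$ for $\alpha=gG_{I\cap v^\perp}$ gives an isomorphism
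\begin{equation}
\label{eqamalg}
\Phi_I\rtimes G_{I-v}\;\cong\;G_{I-v}*_{G_{I\cap v^\perp}}\bigl(G_{I\cap v^\perp}\times\langle v\rangle\bigr).
\end{equation}
Let $\wh P_I$ and $P_I$ be the kernels of $\rho_{I-v}$ on $\wh G_I$ and on $G_I$, respectively. Both are quotients of $\Phi_I$.

For $v\in J\subseteq I$ the natural map $\Omega_J\to\Omega_I$ is injective, and we treat it as an inclusion. A \emph{face} of $\Omega_I$ is the empty set or a set $g\Omega_J$ with $g\in G_{I-v}$ and $v\in J\subsetneq I$. For $U\subseteq\Omega_I$ let $P_U\leqslant \wh P_I$ be generated by the $x_\alpha$ with $\alpha\in U$. For a face $U=g\Omega_J$ this is the finite group $gP_Jg^{-1}$.

To obtain $\wh G_I$ from the group \eqref{eqamalg}, one kills the kernels of the maps $\Phi_J\to P_J$ for $v\in J\subsetneq I$. Hence, for $|I|\geqslant 2$:
\begin{equation}
\label{eqpres}
\text{$\wh P_I$ is presented by the $x_\alpha$ and the relations that hold in the groups $P_U$,}
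\end{equation}
where $U$ runs over the faces of $\Omega_I$.

\begin{de}[Chains; cf.\ \cite{Ot1,Ot2}]
A \emph{chain of length $l$} over $\Omega_I$ is a set $Q=Q_1\cup\cdots\cup Q_l$ built as follows. Each $Q_i$ is a free transitive right $P_{U_i}$--set, for some face $U_i$. For $i<l$, one orbit of $P_{U_i\cap U_{i+1}}$ in $Q_i$ is identified equivariantly with one orbit of that group in $Q_{i+1}$. For $1<i<l$, the two orbits used in $Q_i$ must be disjoint. There are no other identifications.
\end{de}

In a chain, $Q_i\cap Q_j=\emptyset$ for $|i-j|\geqslant2$. The group $\Phi_I$ acts on $Q$ on the right: the generator $x_\alpha$ acts in the given way on each $Q_i$ with $\alpha\in U_i$, and fixes all remaining points.

We need one more term. Let $J,J',L\subseteq I$ and $c\in G_L$. We call $L$ \emph{minimal} for $(J,c,J')$ if $c\notin G_JG_{L'}G_{J'}$ for all $L'\subsetneq L$. In this case, applying $\rho_L$ shows that
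\begin{equation}
\label{eqmin}
c\in G_JG_EG_{J'}\quad\text{implies}\quad L\subseteq E.
\end{equation}

\subsection{The finite groups}

\begin{prop}
\label{constr}
The groups $G_I$, for $I\subsetneq V$, can be chosen compatibly with the action of $\Sym(N)$ so that the following statements hold, \textup{(a)--(c)} for every $v\in I$.
\begin{itemize}
\item[(a)] Let $J,J'\subseteq I$ contain $v$, and let $g\in G_{I-v}$. Then $\Omega_J\cap g\Omega_{J'}$ is empty or equals $h\Omega_{J''}$ for some $h\in G_{J-v}$ and $v\in J''\subseteq J$.
\item[(b)] The action of $\Phi_I$ on any chain of length at most $k$ factors through $P_I$.
\item[(c)] For each face $U$ there is a homomorphism $r_U\colon P_I\to P_U$ that fixes $x_\alpha$ for $\alpha\in U$ and kills the other $x_\alpha$. For faces $U,U'$ we have $P_U\cap P_{U'}=P_{U\cap U'}$ in $P_I$.
\item[(d)] Let $J,J',E\subseteq I$, $L\subseteq E$ and $c\in G_L$, with $L$ minimal for $(J,c,J')$. Then
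\[
G_J\cap cG_{J'}G_E\;\subseteq\;G_{J\cap J'\cap L^\perp}\,G_E.
\]
\end{itemize}
Statements \textup{(a)--(c)} also hold for $I=V$, with $\wh P_V$ in place of $P_I$.
\end{prop}
\begin{proof}
All statements are immediate for $|I|\leqslant1$. Let $|I|\geqslant2$, and assume them for proper subsets of $I$.
\medskip

\noindent\emph{Proof of} (a). Put $E=I\cap v^\perp$. If the intersection is nonempty, then $g\in G_{J-v}G_EG_{J'-v}$. Write $g=hch'$ with $h\in G_{J-v}$, $h'\in G_{J'-v}$ and $c\in G_L$, where $L\subseteq E$ is as small as possible. Then $L$ is minimal for $(J-v,c,J'-v)$, and
\[
\Omega_J\cap g\Omega_{J'}=h(\Omega_J\cap c\Omega_{J'}).
\]
The set $J''=J\cap J'\cap L^\perp$ contains $v$. Statement (d) for $I-v$ gives $\Omega_J\cap c\Omega_{J'}\subseteq\Omega_{J''}$. The reverse inclusion holds because $c$ lies in $G_E$ and commutes with $G_{J''-v}$, and so fixes $\Omega_{J''}$ pointwise.

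In particular, an intersection of two faces is a face. Moreover, a face of $\Omega_I$ meets $\Omega_J$ either in all of $\Omega_J$ or in a face of $\Omega_J$.
\medskip

\noindent\emph{Proof of} (b) \emph{for} $\wh P_I$. Let $Q$ be a chain of length at most $k$. By \eqref{eqpres}, we must check that the relations of $P_U$ hold on $Q$ for each nonempty face $U$. Translating both $U$ and $Q$ by an element of $G_{I-v}$, we may assume that $U=\Omega_J$ with $J\subsetneq I$.

Call an orbit of $P_{U\cap U_i}$ in $Q_i$ a \emph{piece}. By (a), and by (c) for proper subsets of $I$, in the group $P_{U_i}$ we have
\[
P_{U\cap U_i}\cap P_{U_i\cap U_{i+1}}=P_{U\cap U_i\cap U_{i+1}}.
\]
So a piece of $Q_i$ meets $Q_i\cap Q_{i+1}$ in a single orbit of $P_{U\cap U_i\cap U_{i+1}}$ or not at all. The same holds for pieces of $Q_{i+1}$. Each piece therefore meets at most one piece in each neighboring term. It follows that an orbit of $\Phi_J$ in $Q$ is a union of pieces from consecutive terms, one from each, glued as in the definition of a chain.

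Suppose that one of these pieces lies in a term $Q_i$ with $U\subseteq U_i$. Then the neighboring pieces are contained in it, and hence miss the terms $Q_{i\pm2}$. So the orbit is that single piece, a free $P_J$--set. Otherwise all the sets $U\cap U_i$ involved are faces of $\Omega_J$, and the orbit is a chain over $\Omega_J$ of length at most $k$. In both cases the action of $\Phi_J$ on the orbit factors through $P_J$, in the second case by (b) for $J$. This is what we had to check.
\medskip

\noindent\emph{Definition of $G_I$ for $I\neq V$.} For $v\in I$, let $K^v$ be the subgroup of $\wh P^v_I$ acting trivially on all chains over $\Omega_I^v$ of length at most $k$. These chains are finite, there are finitely many of them up to isomorphism, and $G_{I-v}$ permutes them. So $K^v$ is a normal subgroup of finite index in $\wh G_I=\wh P_I^v\rtimes G_{I-v}$. Let $G_I$ be the quotient of $\wh G_I$ by the intersection of all the $K^v$ and of the kernels of all retractions $\wh G_I\to G_J$ with $J\subsetneq I$. This group is finite, the inclusions and retractions descend to it, and it satisfies (b). No choices were made, so the construction is compatible with $\Sym(N)$.
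\medskip

\noindent\emph{Proof of} (c). The action on the chain $Q=P_U$ of length one is by right multiplications, and this defines $r_U$. The map $r_U$ is the identity on $P_U$ and sends $P_{U'}$ into $P_{U\cap U'}$. Hence $P_U\cap P_{U'}=P_{U\cap U'}$. The same argument applies to $\wh P_V$.
\medskip

\noindent\emph{Proof of} (d). There is nothing to prove if $E=I$, so pick $u\in I\setminus E$. Put $J''=J\cap J'\cap L^\perp$ and $\rho=\rho_{I-u}$. Note that $L$ is also minimal for $(J-u,c,J'-u)$.

Let $y=cy'e$ with $y\in G_J$, $y'\in G_{J'}$ and $e\in G_E$. Then $\rho(y)=c\rho(y')e$, so (d) for $I-u$ gives $\rho(y)\in G_{J''}G_E$. It remains to show that $G_{J''}$ contains the element
\[
p=y\rho(y)^{-1}=c\,y'\rho(y')^{-1}c^{-1}.
\]
We may assume that $p\neq1$. Then $u\in J\cap J'$ and $p\in P_J^u\cap cP_{J'}^uc^{-1}$. By (c), the element $p$ is a product of generators $x_\alpha$ with $\alpha$ in
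\[
U=\Omega_J^u\cap c\,\Omega^u_{J'}.
\]
(This is clear if $J$ or $J'$ equals $I$.) In particular $U\neq\emptyset$, and so $c\in G_JG_{I\cap u^\perp}G_{J'}$. By \eqref{eqmin} we get $L\subseteq u^\perp$, which means that $u\in J''$. Now apply (d) for $I-u$ with $I\cap u^\perp$ in place of $E$. It gives $U\subseteq\Omega^u_{J''}$, and hence $p\in G_{J''}$.
\end{proof}

\subsection{The nerve of cosets}
Fix $v\in V$ and put $P=\wh P_V^v$. This is a subgroup of finite index in $\wh G_V$. Let $\NN$ be the simplicial complex whose vertices are the left cosets in $P$ of the groups $P_U$, where $U$ is a face of $\Omega_V$. A set of cosets spans a simplex when it has a common element. The groups $P_U$ are finite and finite in number, so $\NN$ is locally finite and $P$ acts on it geometrically.

\begin{prop}
\label{nerve}
The complex $\NN$ is $k$--systolic, and the group $P$ is infinite.
\end{prop}
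\begin{proof}
By \eqref{eqpres}, the group $P$ is the amalgam of the subgroups $P_U$ along their intersections. This is equivalent to $\NN$ being connected and simply connected \cite[Theorem 2.4]{AH}. By (a) and (c), a nonempty intersection of two vertices of $\NN$ is again a vertex of $\NN$.
\medskip

\noindent{\bf Claim.} Let $3\leqslant l\leqslant k$. There is no cyclic sequence of cosets $\Sigma_1,\ldots,\Sigma_l$ with $\Sigma_i\cap\Sigma_{i+1}\neq\emptyset$ and $\Sigma_{i-1}\cap\Sigma_i\cap\Sigma_{i+1}=\emptyset$ for all $i$ modulo $l$.
\medskip

Given such a sequence, form a chain from copies $Q_i$ of the $\Sigma_i$, gluing $Q_i$ to $Q_{i+1}$ along $\Sigma_i\cap\Sigma_{i+1}$ for $i<l$ only. Choose $p_i\in\Sigma_i\cap\Sigma_{i+1}$, with $p_0=p_l$. By (b) the group $P$ acts on this chain. The element $p_{i-1}^{-1}p_i$ moves the point $p_{i-1}$ of $Q_i$ to the point $p_i$ of $Q_i$. The product of these elements, for $i=1,\ldots,l$, is trivial. Yet it moves a point of $Q_1$ to a point of $Q_l$, and $Q_1\cap Q_l=\emptyset$. This proves the claim.

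By the case $l=3$, three pairwise intersecting cosets have a common element. The same follows for any finite family by induction, replacing two of its members by their intersection. So $\NN$ is flag. By the remaining cases it has no induced cycle of length $4,\ldots,k$. Thus $\NN$ and its links are $k$--large, and $\NN$ is $k$--systolic.

Suppose that $P$ is finite. By (W2) and (W3) it preserves a simplex of $\NN$, and hence the intersection of the cosets forming that simplex. So $P=P_U$ for some face $U$. For $\alpha\notin U$ the map $r_{\{\alpha\}}$ would kill $P_U$ but not $x_\alpha$, so $U=\Omega_V$. This means that
\[
G_{V-v}=G_{J-v}\,G_{v^\perp}
\]
for some $J$ with $v\in J\subsetneq V$. Take $w\in V\setminus J$. If $w\notin v^\perp$, retracting onto $G_{\{w\}}$ gives a contradiction. If $w\in v^\perp$, let $u$ be a pair meeting both of the disjoint pairs $v$ and $w$. Retracting onto $G_{\{u,w\}}$ gives $G_{\{u,w\}}=\langle u\rangle\langle w\rangle$, so this group is abelian. But $u$ and $wuw$ are the generators $x_\alpha$ and $x_\beta$ for the two points of $\Omega^u_{\{u,w\}}$, and $r_{\{\alpha\}}$ distinguishes them. This contradiction shows that $P$ is infinite.
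\end{proof}

\begin{tw}
\label{main}
Let $k\geqslant7$ and $N\geqslant N_0$. The group $G=\wh G_V\rtimes\Sym(N)$ is infinite and Gromov hyperbolic, has property FWS, and contains a $k$--systolic subgroup of finite index.
\end{tw}
\begin{proof}
The construction is compatible with $\Sym(N)$, so $G$ is well defined and is a quotient of $\Delta_N$. It has property FWS by Theorem~\ref{fws}. Its finite index subgroup $P$ is infinite and $k$--systolic by Proposition~\ref{nerve}, and hyperbolic by (W3).
\end{proof}

\rem The subgroup $\wh G_V$ acts geometrically on $\NN$, but $\NN$ depends on the choice of $v$. The group $\Sym(N)$ permutes the complexes obtained from the different generators. Theorem~\ref{main} shows that no weakly systolic complex can be substituted for them so as to carry this symmetry as well.

\begin{cor}
\label{quot}
Every non-elementary hyperbolic group has an infinite hyperbolic quotient with property FWS.
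\end{cor}
\begin{proof}
The group $G$ of Theorem~\ref{main} is non-elementary, because an infinite virtually cyclic group acts on a line with unbounded orbits. Any two non-elementary hyperbolic groups have a common non-elementary hyperbolic quotient \cite{Ol}; see also \cite{AMO}. Property FWS passes from $G$ to such a quotient.
\end{proof}

\section{Intervals and free abelian groups}

Theorem D rests on the fact that cross-sections of intervals are uniformly hyperbolic.

\begin{lem}[Cross-sections of intervals]
\label{slice}
Let $x,y$ be vertices of a weakly systolic complex, and let $1\leqslant i\leqslant \ell=d(x,y)$. Then $M=B_i(x)\cap B_{\ell-i}(y)$ is convex and $7$--systolic.
\end{lem}
\begin{proof}
By (W1) the complex $M$ is convex and simply connected. It lies in $S_i(x)$. Fix $c\in M$, and let $\pi$ be the simplex $B_1(c)\cap B_{i-1}(x)$. For a neighbor $z\in M$ of $c$, put $A_z=\pi\cap B_1(z)$. This set is nonempty by (SD).

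If two such neighbors $z,z'$ are adjacent, then $A_z$ and $A_{z'}$ are nested by Lemma~\ref{nest}. If they are distinct and not adjacent, then $A_z\cap A_{z'}=\emptyset$. Indeed, a common vertex would lie in $B_{\ell-i}(y)$ by convexity, and also in $B_{i-1}(x)$, which is impossible.

Suppose that the link of $c$ in $M$ contains an induced cycle of length at least $4$. Choose $z$ on it with $A_z$ of least size. Then $A_z\subseteq A_{z'}\cap A_{z''}$ for the two neighbors $z',z''$ of $z$ on the cycle. These are not adjacent, a contradiction.
\end{proof}

\begin{tw}
\label{z3}
For $n\geqslant3$ the group $\ZZ^n$ is not weakly systolic.
\end{tw}
\begin{proof}
Suppose that $\ZZ^n$ acts geometrically, hence freely, on a weakly systolic complex $X$. Fix a vertex $x$. There is a norm on $\mathbb R^n$, whose unit ball is a polytope, such that
\[
d(gx,g'x)=\|g-g'\|+O(1)\qquad\text{for } g,g'\in\ZZ^n.
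\]
We recall this standard fact (cf.\ \cite{Bu}). Each closed path $\gamma$ in the finite graph $X^{(1)}/\ZZ^n$ determines an element $g_\gamma\in\ZZ^n$. The unit ball is the convex hull of the vectors $g_\gamma/|\gamma|$ over simple closed paths $\gamma$. The lower bound on $d$ follows by cutting a closed path into simple ones. For the upper bound, write $g=\sum t_\gamma g_\gamma$ with $t_\gamma\geqslant0$ and $\sum t_\gamma|\gamma|=\|g\|$, round the coefficients down, and connect the resulting paths at bounded cost.

Let $\xi$ lie in the relative interior of a facet of the unit ball, and let $\Lambda$ be the linear hyperplane parallel to that facet. There is $c>0$ such that $\|\xi+\eta\|=1$ for all $\eta\in\Lambda$ with $\|\eta\|\leqslant c$. For a large integer $i$, let $y$ be the orbit point given by a lattice point nearest to $2i\xi$. For $\eta\in\Lambda$ with $\|\eta\|\leqslant ci$, define $p(\eta)$ in the same way from $i\xi+\eta$. With errors bounded independently of $i$ and $\eta$, we have
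\[
d(x,y)=2i+O(1),\qquad d(x,p(\eta))=i+O(1),\qquad d(p(\eta),y)=i+O(1).
\]

Let $p$ be any vertex with $d(x,p)+d(p,y)>d(x,y)$. Then the convex set $B_{d(p,y)}(y)$ meets $B_{d(x,p)-1}(x)$. By Lemma~\ref{desc}, some neighbor of $p$ is nearer to $x$ and no farther from $y$. Repeating this step, we see that $p(\eta)$ is at distance $O(1)$ from a geodesic joining $x$ to $y$. Hence it is at distance $O(1)$ from $M=B_i(x)\cap B_{d(x,y)-i}(y)$.

Thus the ball of radius $ci$ in $\Lambda$ maps to $M$, with distances preserved up to $O(1)$. By Lemma~\ref{slice} and (W3), the complex $M$ is hyperbolic with a constant independent of $i$. Letting $i$ tend to infinity, we conclude that the normed space $\Lambda$ is Gromov hyperbolic. This is false, since $\dim\Lambda=n-1\geqslant2$.
\end{proof}

\end{document}
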